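\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Capacity Upper Bounds for the Relay Channel\\ via the Chain Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the symmetric primitive relay channel, the cutset bound can be improved by comparing the entropy of the relay's message given the channel input with its entropy given the destination's observation. Liu and \"Ozg\"ur obtained such comparisons, for Gaussian channels and for channels with bounded density, from two reverse hypercontractivity theorems. We derive all of their bounds, in stronger form, from one elementary lemma in which the destination's observations are replaced by the relay's one at a time. The proofs use only basic properties of mutual information, convexity and Taylor's formula. They need no functional inequality, transport map or Gaussian optimality theorem.
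\end{abstract}

\section{Introduction}
In Cover's relay problem \cite{cover}, a relay and a destination receive conditionally independent outputs $Z^n$ and $Y^n$ of the same channel with input $X^n$. The relay then passes a message $J$ of rate $C_0$ to the destination. The cutset bound \cite{CoverElGamal} allows every nat of $J$ to be useful. For this to happen, $J$ must be nearly determined by $X^n$ and yet be unpredictable from $Y^n$. One can therefore improve on the cutset bound by showing that $H(J|Y^n)$ is small whenever $H(J|X^n)$ is.

Zhang \cite{Zhang} obtained the first result in this direction from the blowing-up lemma. Concentration of measure later led to explicit bounds for discrete channels \cite{WuOzgurXie} and Gaussian channels \cite{WuOzgur}. Liu and \"Ozg\"ur \cite{LO} sharpened these using the method of Liu, van Handel and Verd\'u \cite{LvHV}. Their arguments are short, but rest on two substantial theorems: reverse hypercontractivity of the Ornstein--Uhlenbeck semigroup, due to Borell \cite{Borell}, and of products of simple semigroups, due to Mossel, Oleszkiewicz and Sen \cite{MOS}.

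Other approaches give finer information. Wu, Barnes and \"Ozg\"ur \cite{WBO} answered Cover's question on the critical relay rate in the Gaussian case by rearrangement on the sphere, and Liu \cite{Liu} answered it for discrete channels by mixed volumes. Bai, Wu and \"Ozg\"ur \cite{BWO} simplified the Gaussian proof. They use a Brenier or Knothe--Rosenblatt map and an estimate of its Jacobian to establish an information-constrained form of Talagrand's inequality, which is specific to Gaussian noise. El Gamal, Gohari and Nair \cite{EGN}, building on \cite{GN}, derived a single-letter bound from the Csisz\'ar--K\"orner--Marton sum identity; see \cite{GLL} for a recent extension to two relays. This bound is an optimization over an auxiliary variable. Its Gaussian evaluation requires a proof of Gaussian optimality by the doubling and rotation method of \cite{GengNair}.

In this paper we show that none of this machinery is needed for the results of \cite{LO}. We begin with the telescoping sum of \cite{EGN}. Instead of optimizing over the auxiliary variable, we bound each term by a one-line change of measure, against a reference function that we are free to choose. For channels with bounded density we choose a constant. For the Gaussian channel we first split each channel use into many weak ones. We then choose a Gaussian density centered halfway between the input and a sample mean, and the required estimate becomes the Pythagorean theorem.

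The telescoping sum and the auxiliary variable are taken from \cite{EGN}. The change of measure is the elementary half of the Donsker--Varadhan formula. Splitting a Gaussian channel into weak ones is familiar from the incremental channel of Guo, Shamai and Verd\'u \cite{GSV}. To our knowledge, what is new is their combination in Lemma~\ref{lem:rep} and the two choices of reference function.

Section~\ref{sec:prob} sets up the problem, and Section~\ref{sec:pre} states the replacement lemma. Section~\ref{sec:main} gives the main results and deduces those of \cite{LO}. The proofs of the three lemmas are in Section~\ref{sec:proofs}.

\section{Problem Formulation}\label{sec:prob}
Fix a channel $W$ between standard Borel alphabets. All logarithms are natural. A code of blocklength $n$ maps a message, uniform on $\lceil e^{nR}\rceil$ values, to an input $X^n$. Given $X^n$, the outputs $Y^n$ and $Z^n$ are independent, each with law $\otimes_{i=1}^nW_{X_i}$. The relay maps $Z^n$ to an index $J$ taking $\lceil e^{nC_0}\rceil$ values, and the destination decodes from $(Y^n,J)$. The capacity $C(C_0)$ is the supremum of the rates $R$ at which the average error probability can be made to vanish.

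Our entropy inequalities hold more generally. In them, $X^n$ has an arbitrary distribution and $J$ is any discrete random variable for which
\begin{align}
J-Z^n-X^n-Y^n \label{eq:markov}
\end{align}
is a Markov chain. In particular, the relay may randomize. We write
\begin{align}
h_1:=\frac1nH(J|X^n),\qquad h_2:=\frac1nH(J|Y^n),\qquad \Delta:=\frac1nI(X^n;J|Y^n).
\end{align}
By \eqref{eq:markov}, $h_2=h_1+\Delta$. We assume $h_1<\infty$, since otherwise there is nothing to bound. The following standard step connects these quantities to the capacity.

\begin{prop}\label{prop:fano}
For a sequence of codes of rate $R$ with vanishing error probability, $h_2\le C_0+o(1)$ and
\begin{align}
R\le\min\{I(X_Q;Y_Q,Z_Q),\ I(X_Q;Y_Q)+\Delta\}+o(1),
\end{align}
where $Q$ is uniform on $\{1,\dots,n\}$ and independent of everything else.
\end{prop}
\begin{proof}
The first claim holds because $H(J)\le\ln\lceil e^{nC_0}\rceil$. Fano's inequality gives $nR\le I(X^n;Y^n,J)+o(n)$. This mutual information equals $I(X^n;Y^n)+n\Delta$ and is at most $I(X^n;Y^n,Z^n)$. Since the channel is memoryless and mutual information is concave in the input law, $I(X^n;Y^n)\le nI(X_Q;Y_Q)$ and $I(X^n;Y^n,Z^n)\le nI(X_Q;Y_Q,Z_Q)$.
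\end{proof}

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
Suppose that the laws $W_x$ have densities $w_x$ with respect to a common $\sigma$-finite measure. For $1\le j\le n$ put
\begin{align}
O_j:=(Z_1,\dots,Z_{j-1},Y_{j+1},\dots,Y_n),\qquad V_j:=(J,O_j).
\end{align}
Thus $O_j$ holds one observation from every position other than $j$. Given $(X^n,V_j)$, the output $Y_j$ still has density $w_{X_j}$. Its density given $V_j$ alone is therefore
\begin{align}
q_j(y):=\E[w_{X_j}(y)\,|\,V_j].
\end{align}
Finally, let
\begin{align}
\psi(u):=e^{-u}-1+u\ge0.
\end{align}

\subsection{The replacement lemma}
A \emph{reference function} at position $j$ is a positive function $r_j(y)$ such that $\ln(r_j/w_{X_j})(Y_j)$ is integrable. It may depend on $(X^n,O_j)$, but not on $J$. It need not integrate to one.

\begin{lem}\label{lem:rep}
Assume $I(X^n;Y^n)<\infty$. For any reference functions $r_1,\dots,r_n$ and any $s>0$,
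\begin{align}
s\,I(X^n;J|Y^n)\le H(J|X^n)+\sum_{j=1}^n\E\,\psi(sL_j),
\qquad\text{where } L_j:=\ln\frac{r_j(Y_j)}{q_j(Y_j)}. \label{eq:rep}
\end{align}
\end{lem}

The $j$th summand involves $Y_j$ but not $Z_j$. This is what makes it easy to estimate: conditioning on $J$ can distort the channel to $Z_j$ in an arbitrary way, but it leaves the channel to $Y_j$ intact.

\section{Main Results}\label{sec:main}
\subsection{Gaussian channels}
\begin{lem}\label{lem:gauss}
If $W_x=\mathcal N(x,1)$, then
\begin{align}
\Delta\le\min\left\{\sqrt{h_1/2},\ \tfrac12\ln2\right\}. \label{eq:gauss}
\end{align}
\end{lem}

This implies both Gaussian entropy inequalities of \cite{LO} (Lemmas 6 and 4 there\footnote{Numbering follows the arXiv version of November 2018, in which the relay's message is called $I$.}).

\begin{cor}\label{cor:LO}
If $W_x=\mathcal N(x,1)$, then
\begin{align}
h_2-h_1&\le\tfrac12\ln(1+2h_2), \label{eq:LO1}\\
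h_2&\le c(h_1):=\inf_{t>0}\left\{t+\frac{h_1}{1-e^{-2t}}\right\}. \label{eq:LO2}
\end{align}
\end{cor}
\begin{proof}
For $0\le u\le1$ we have $e^u\le1+u+u^2\le 1+2u$. Since $2\Delta\le\ln 2<1$,
\begin{align}
e^{2\Delta}\le1+2\Delta+4\Delta^2\le1+2\Delta+2h_1=1+2h_2,
\end{align}
which is \eqref{eq:LO1}. Inequality \eqref{eq:LO2} says that $\Delta\le t+h_1/(e^{2t}-1)$ for all $t>0$. For $t>1/2$ this holds because $\Delta<t$. For $t\le1/2$ the right side is at least $t+h_1/(4t)\ge\sqrt{h_1}\ge\Delta$.
\end{proof}

\begin{cor}\label{cor:gcap}
For $W_x=\mathcal N(x,N)$ under the average power constraint $\E\|X^n\|^2\le nP$,
\begin{align}
C(C_0)\le\min\left\{\frac12\ln\Big(1+\frac{2P}N\Big),\ \frac12\ln\Big(1+\frac PN\Big)+g\right\},
\end{align}
where $g$ may be taken to be any of
\begin{align}
\frac{\sqrt{1+8C_0}-1}{4},\qquad \frac12\ln(1+2C_0),\qquad C_0-c^{-1}(C_0).
\end{align}
\end{cor}
The last two choices are Corollaries 7 and 5 of \cite{LO}.
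\begin{proof}
Rescale so that $N=1$. Since $\E X_Q^2\le P$, the two mutual informations in Proposition~\ref{prop:fano} are at most their values for a Gaussian input of variance $P$. It remains to bound $\Delta$ when $h_2\le C_0$; the $o(1)$ terms disappear by continuity. The first choice of $g$ follows from $2\Delta^2+\Delta\le h_1+\Delta\le C_0$, and the second from \eqref{eq:LO1}. For the third, \eqref{eq:LO2} gives $\Delta\le\min\{C_0-h_1,\,c(h_1)-h_1\}$. The first entry decreases in $h_1$ and the second increases, so the minimum is largest at $h_1=c^{-1}(C_0)$.
\end{proof}

\subsection{Channels with bounded densities}
\begin{lem}\label{lem:bdd}
Suppose that the laws $W_x$ have densities $w_x\le\alpha<\infty$ with respect to a probability measure $Q_Y$. Then, for every $\lambda\in(0,1)$,
\begin{align}
h_2\le(\alpha-1)\lambda+\frac{h_1}{\lambda}. \label{eq:bdd}
\end{align}
\end{lem}

Every discrete memoryless channel qualifies, with $\alpha=\sum_y\max_xW_x(y)$. Taking $\lambda=1-e^{-t}\le t$ in \eqref{eq:bdd} gives Lemma 8 of \cite{LO}, namely
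\begin{align}
h_2\le c_\alpha(h_1):=\inf_{t>0}\left\{(\alpha-1)t+\frac{h_1}{1-e^{-t}}\right\}. \label{eq:LO3}
\end{align}

\begin{cor}\label{cor:bcap}
Under the hypothesis of Lemma~\ref{lem:bdd},
\begin{align}
C(C_0)\le\sup_{P_X}\min\{I(X;Y,Z),\ I(X;Y)+g\},
\end{align}
where $g$ may be taken to be $(1-\lambda)C_0+(\alpha-1)\lambda^2$ for any $\lambda\in(0,1)$, or $C_0-c_\alpha^{-1}(C_0)$.
\end{cor}
The last choice is Corollary 9 of \cite{LO}.
\begin{proof}
Apply Proposition~\ref{prop:fano}. Rearranging \eqref{eq:bdd} gives $\Delta\le(1-\lambda)h_2+(\alpha-1)\lambda^2$, and hence the first choice. The second follows from \eqref{eq:LO3} as in the proof of Corollary~\ref{cor:gcap}.
\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Lemma~\ref{lem:rep}}
We have $I(X^n;Y^n,Z^n,J)\le2I(X^n;Y^n)<\infty$, so all the mutual informations below are finite. Since $I(X^n;Z^n,J)=I(X^n;Z^n)=I(X^n;Y^n)$,
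\begin{align}
I(X^n;J|Y^n)&=I(X^n;Y^n|J)-I(X^n;Z^n|J)\nonumber\\
&=\sum_{j=1}^n\big[I(X^n;Y_j|V_j)-I(X^n;Z_j|V_j)\big]. \label{eq:tele}
\end{align}
The sum telescopes, because its $j$th term equals $I(X^n;O_j,Y_j|J)-I(X^n;O_j,Z_j|J)$.

Fix $j$, and abbreviate $w=w_{X_j}$, $q=q_j$, $r=r_j$. Let $v$ be the density of $Z_j$ given $(X^n,V_j)$, and let $p$ be its density given $V_j$. Put
\begin{align}
D_j:=\E\ln\frac vw(Z_j)=I(Z_j;V_j|X^n)=I(Z_j;J|X^n,Z^{j-1}).
\end{align}
The last equality holds because, given $X^n$, the vector $Y^n$ is independent of $(J,Z^n)$ and the coordinates of $Z^n$ are independent. By the chain rule,
\begin{align}
\sum_{j=1}^nD_j=I(Z^n;J|X^n)\le H(J|X^n). \label{eq:budget}
\end{align}
Now
\begin{align}
I(X^n;Y_j|V_j)-I(X^n;Z_j|V_j)
&=\E\ln\frac wq(Y_j)-\E\ln\frac vp(Z_j)\nonumber\\
&\le\E\ln\frac wq(Y_j)-\E\ln\frac wq(Z_j)\label{eq:s1}\\
&=\E\ln\frac rq(Y_j)-\E\ln\frac rq(Z_j)\label{eq:s2}\\
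&\le\E L_j+\frac1s\big(D_j+\E e^{-sL_j}-1\big),\label{eq:s3}
\end{align}
with the following justifications.
\begin{itemize}
\item Step \eqref{eq:s1} amounts to $\E\ln\frac pq(Z_j)\le D_j$. This is convexity of relative entropy, since $p$ and $q$ are the averages of $v$ and $w$ given $V_j$.
\item Step \eqref{eq:s2} holds because $r/w$ does not involve $J$, and $(X^n,O_j,Y_j)$ has the same law as $(X^n,O_j,Z_j)$.
\item For \eqref{eq:s3}, apply $\ln u\le u-1$ to $u=\big((q/r)^s\,w/v\big)(Z_j)$. Given $(X^n,V_j)$, the variables $Z_j$ and $Y_j$ have densities $v$ and $w$, so $\E u\le\E(q/r)^s(Y_j)=\E e^{-sL_j}$.
\end{itemize}
The right side of \eqref{eq:s3} is $(D_j+\E\psi(sL_j))/s$. Sum over $j$ and use \eqref{eq:tele} and \eqref{eq:budget}. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:gauss}}
The second bound in \eqref{eq:gauss} is data processing:
\begin{align}
n\Delta\le I(X^n;Z^n|Y^n)\le I(X^n,Y^n;Z^n-Y^n)=\frac n2\ln2. \label{eq:triv}
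\end{align}
The first follows by minimizing over $s>0$ in
\begin{align}
\Delta\le\frac{h_1}s+\frac s8, \label{eq:lin}
\end{align}
which we now prove. Suppose first that $|X_i|\le B$ for all $i$, as is the case for any codebook.

\emph{Splitting the channel.} Let $k\ge2$ and $\delta=k^{-1/2}$. Replace the $i$th channel use by $k$ uses with input $\delta X_i$ and outputs $\tilde Y_{il},\tilde Z_{il}$, $1\le l\le k$. We may realize the original outputs as $Y_i=\delta\sum_l\tilde Y_{il}$ and $Z_i=\delta\sum_l\tilde Z_{il}$, and generate $J$ from $Z^n$ as before. The residuals $\tilde Y_{il}-\delta Y_i$ are independent of $(X^n,Y^n,J)$. Hence the new system, of length $nk$, has the same two conditional entropies $nh_1$ and $nh_2$. We apply Lemma~\ref{lem:rep} to it.

\emph{The reference function.} Fix one of the $nk$ positions, say $j$. Write its input as $\delta X$, and its output at the destination as $\delta X+G$. Here $G$ is standard normal and independent of $(X^n,V_j)$. The vector $O_j$ contains $k-1$ other observations of $\delta X$. Their average, divided by $\delta$, is
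\begin{align}
S=X+M,\qquad M\sim\mathcal N\Big(0,\frac k{k-1}\Big).
\end{align}
With $\varphi$ the standard normal density, choose
\begin{align}
r_j(y):=\varphi(y-\delta m),\qquad m:=\frac{X+S}2.
\end{align}
This depends only on $(X^n,O_j)$, and its log-ratio to $\varphi(y-\delta X)$ at $y=\delta X+G$ is a polynomial in $(G,M)$. It is therefore a reference function.

Let $\hat X:=\E[X|V_j]$. Since $S-\hat X$ is a function of $V_j$, it is orthogonal to $X-\hat X$. The sum and the difference of orthogonal vectors have the same length, so
\begin{align}
\E(m-\hat X)^2=\frac14\E(S-X)^2=\frac k{4(k-1)}. \label{eq:pyth}
\end{align}

\emph{Expansion.} Below, the implied constants depend only on $B$ and $s$. The function $t\mapsto\ln\E[e^{tX}|V_j]$ has value $0$ and slope $\hat X$ at the origin. Its second derivative is a variance, and so lies in $[0,B^2]$. Therefore
\begin{align}
\ln\frac{q_j}{\varphi}(y)=\ln\E\big[e^{\delta Xy-\delta^2X^2/2}\,\big|\,V_j\big]=\delta\hat Xy+O\big(\delta^2(1+y^2)\big).
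\end{align}
Also $\ln(r_j/\varphi)(y)=\delta my-\delta^2m^2/2$. Subtract, and put $y=\delta X+G$ and $T:=1+G^2+M^2$. Since $|m|\le B+|M|/2$ and $|\hat X|\le B$, we get
\begin{align}
L_j=\delta(m-\hat X)G+O(\delta^2T),\qquad L_j=O(\delta T).
\end{align}
Taylor's formula gives $|\psi(u)-u^2/2|\le|u|^3e^{|u|}$. Hence, for all sufficiently large $k$,
\begin{align}
\psi(sL_j)=\frac{s^2\delta^2}2(m-\hat X)^2G^2+O\big(\delta^3T^3e^{T/8}\big).
\end{align}
The expectation of $T^3e^{T/8}$ is bounded, because $G$ and $M$ are independent centered Gaussians of variance at most $2$. By \eqref{eq:pyth},
\begin{align}
\E\,\psi(sL_j)=\frac{s^2}{8(k-1)}+O(k^{-3/2}).
\end{align}
Summing over the $nk$ positions in \eqref{eq:rep} and letting $k\to\infty$ gives $sn\Delta\le nh_1+ns^2/8$, which is \eqref{eq:lin}.

\emph{Unbounded inputs.} Let $A$ be the indicator of $\{\max_i|X_i|\le B\}$. Conditioning on $A$ changes neither the channels nor the Markov chain \eqref{eq:markov}. Use \eqref{eq:lin} given $A=1$ and \eqref{eq:triv} given $A=0$. Since $\mathbb P[A=1]\,H(J|X^n,A=1)\le nh_1$,
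\begin{align}
n\Delta\le H(A)+I(X^n;J|Y^n,A)\le H(A)+\frac{nh_1}s+\frac{ns}8+\mathbb P[A=0]\,\frac n2\ln2.
\end{align}
Letting $B\to\infty$ proves \eqref{eq:lin} in general. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:bdd}}
Here $I(X^n;Y^n)\le n\ln\alpha$. Choose $r_j\equiv\alpha$. This is a reference function, since $\ln(\alpha/w_{X_j}(Y_j))$ is nonnegative and its exponential has mean at most $\alpha$. In the same way, since $q_j\le\alpha$ and $Q_Y$ is a probability measure,
\begin{align}
L_j\ge0,\qquad\E e^{L_j}=\E\frac{\alpha}{q_j(Y_j)}\le\alpha. \label{eq:mom}
\end{align}
Take $s=\lambda/(1-\lambda)$. Convexity of the exponential gives $\lambda e^u+(1-\lambda)e^{-su}\ge1$, so $1-e^{-su}\le\lambda e^u$. Multiplying by $s$ and integrating from $0$ yields
\begin{align}
\psi(su)\le s\lambda(e^u-1),\qquad u\ge0.
\end{align}
Thus $\E\psi(sL_j)\le s\lambda(\alpha-1)$, and Lemma~\ref{lem:rep} gives $\Delta\le h_1/s+(\alpha-1)\lambda$. Adding $h_1$ to both sides proves \eqref{eq:bdd}, since $1+1/s=1/\lambda$. \hfill$\blacksquare$

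\begin{rem}
For large $\alpha$, \eqref{eq:mom} gives more. The function $(1+\ln x)^2$ is increasing and concave on $[1,\infty)$, so $\E L_j^2\le\E(1+L_j)^2-1\le(2+\ln\alpha)\ln\alpha$. Using $\psi(u)\le u^2/2$ for $u\ge0$ in Lemma~\ref{lem:rep} and optimizing over $s$, we obtain
\begin{align}
\Delta\le\sqrt{2h_1(2+\ln\alpha)\ln\alpha}.
\end{align}
The coefficient of $\sqrt{h_1}$ is of order $\ln\alpha$, whereas in \eqref{eq:LO3} it is of order $\sqrt\alpha$ as $h_1\to0$.
\end{rem}

\section{Discussion}
The constant in the Gaussian bound comes from the midpoint in \eqref{eq:pyth}. Centering the reference function at the true input, and using only $\E(X-\hat X)^2\le\E(X-S)^2$, gives $\Delta\le\sqrt{2h_1}$. This is the bound of Wu and \"Ozg\"ur \cite{WuOzgur}. Moving the center to the midpoint halves the right side. For small $h_1$, inequality \eqref{eq:LO1} lies between the two, at about $\sqrt{h_1}$.

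The Gaussian bound of \cite{WBO}, reproved in \cite{BWO,EGN}, is stronger than Lemma~\ref{lem:gauss}, and we do not recover it. In particular, like the bounds of \cite{LO}, Corollary~\ref{cor:gcap} coincides with the cutset bound for large $C_0$, and so does not answer Cover's question. Our reference functions make no use of the power constraint. We do not know whether a choice that does use it would yield the bound of \cite{WBO} from Lemma~\ref{lem:rep}.

\end{document}
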